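\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\widehat{\mathfrak g}}
\newcommand{\B}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Coh}{\operatorname{Coh}}

\begin{document}

\title[Imaginary global bases]{Imaginary global bases and integrable modules for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every affine Lie algebra and every closed partition of its root system we construct a global basis of the corresponding completed half of the quantum affine algebra. We prove that this basis is compatible with all integrable highest weight modules, and that it acts on them with positive coefficients in the symmetric types. For the partition which defines imaginary Verma modules, the resulting basis of each module is the product of the Schur functions in the Heisenberg generators with a basis of the vacuum space. As an application we prove Schiffmann's compatibility conjecture for canonical bases of loop algebras of finite type. In the basic representation of $U_q(\widehat{\mathfrak{sl}(2)})$ his basis agrees with Kashiwara's on the principal subspace, as he conjectured, but not on the whole module.
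\end{abstract}

\maketitle

\section{Introduction}

This paper develops a theory of global bases for the nonstandard Borel subalgebras of a quantum affine algebra, among them the one which defines imaginary Verma modules. The main result is that these bases are compatible with all integrable highest weight modules, in every affine type.

Let $\g$ be an affine Lie algebra with root system $\Delta$ and null root $\delta$. A closed partition is a subset $S\subset\Delta$, closed under addition of roots, such that $\Delta=S\sqcup -S$. Such sets were classified by Jakobsen and Kac \cite{JK} and by Futorny \cite{Fu}. The one farthest from the set of positive roots is the natural partition. It consists of the positive multiples of $\delta$ and all roots whose finite part is positive. Induction from the corresponding Borel subalgebra gives the imaginary Verma modules. Their $q$-deformations were constructed in \cite{CFKM,FGM}, and for twisted algebras in \cite{AFM26}.

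For the standard partition, Lusztig \cite{L90} and Kashiwara \cite{K91} found a basis of the negative half of the quantum group with a remarkable property: applied to the highest weight vector of any integrable module $V(\Lambda)$, it gives a basis $\B(\Lambda)$ of that module, together with zeros. Cox, Futorny and Misra \cite{CFM} looked for an analogous theory for the natural partition and constructed a crystal-like basis of the reduced imaginary Verma modules for $U_q(\widehat{\mathfrak{sl}(2)})$. Arias, Futorny and Misra \cite{AFM23} extended the construction to the untwisted types. These are bases at $q=0$, and they come with no relation to integrable modules.

A second approach is geometric. Using perverse sheaves on moduli stacks of coherent sheaves on a weighted projective line, Schiffmann \cite{S06} constructed a canonical basis for certain nonstandard partitions in the simply laced types. He made three conjectures. The first is that his basis is compatible with the integrable highest weight modules. The other two concern the basic representation of $U_q(\widehat{\mathfrak{sl}(2)})$. The second says that the resulting basis of the Feigin--Stoyanovsky principal subspace is contained in $\B(\Lambda_0)$. The third says that the basis of the whole module, obtained from the translates of this subspace, equals $\B(\Lambda_0)$. See the introduction and Section 13 of \cite{S06}, and also \cite{Po}. As far as we know, these conjectures have remained open.

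In this paper we attach to every closed partition $S$, in every affine type, a set $\cB_S$ and topological bases $\{G^\pm(b)\mid b\in\cB_S\}$ of the two halves $U_S^\pm$ of the quantum group. We also construct a basis $\B_S(\Lambda)$ of each $V(\Lambda)$, and prove that
\[
G^\pm(b)\,v\in \B_S(\Lambda)\cup\{0\}
\]
for all $b\in\cB_S$ and all extremal vectors $v\in\B_S(\Lambda)$. For either sign every element of $\B_S(\Lambda)$ arises in this way, and in the symmetric types the operators $G^\pm(b)$ have positive matrix entries (Theorem \ref{main}). In particular all principal subspaces of all $V(\Lambda)$ acquire global bases. For the natural partition we show that $\B_S(\Lambda)$ is invariant under the lattice of translations, and that it factors into Schur functions in the Heisenberg generators and a basis of the vacuum space (Theorem \ref{vacuum}). For $\widehat{\mathfrak{sl}(2)}$ the basis of a principal subspace is cut out of $\cB_S$ by the Rogers--Ramanujan--Gordon conditions. Finally we prove the first two of Schiffmann's conjectures and disprove the third (Theorem \ref{conj}).

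Our bases are limits of braid group translates of the standard ones. The construction rests on Lusztig's theorem on braid operators and canonical bases \cite{L96}, whose crystal version is due to Saito \cite{Sa}, on Kashiwara's theory of extremal vectors \cite{K93,K94}, and on a factorization theorem of Kimura \cite{Ki} and Tanisaki \cite{Ta}. For the natural partition we use the PBW bases of Beck and Nakajima \cite{BN}, who found a similar role for Schur functions at level zero. The stabilization of a single weight space under reflections is familiar from the theory of Rouquier blocks \cite{CT,LM,We}. Related limits occur for $\widehat{\mathfrak{sl}(2)}$ in \cite{BS12} and for Yangians in \cite{DPSSV}; see also \cite{SVV}. Our basis is not a lift of the crystal-like basis of \cite{CFM}; the two are compared in Remark \ref{compare}.

The sections are arranged as follows. Section 2 fixes notation and states the known theorems that we need. In Section 3 we define the algebras $U_S^\pm$ and the set $\cB_S$, and in Section 4 we construct the global basis. Section 5 contains the compatibility theorem. In Section 6 we treat the natural partition, and in Section 7 we specialize to $A_1^{(1)}$. In Section 8 we identify Schiffmann's basis with ours and settle his conjectures.

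\section{Notation}

\subsection{} Let $\g$ be an affine Lie algebra, twisted or untwisted. We follow the conventions of \cite{BN}, except that we write $q$ for the variable called $q_s$ there. The simple roots are $\alpha_i$, $i\in I=\{0\}\sqcup I_0$, the set of positive roots is $\Delta_+$, and $\cl$ denotes reduction modulo $\delta$. The level of a weight $\lambda$ is $(\lambda,\delta)$. The Weyl group $W$ contains a lattice of translations $t_\xi$, with $t_\xi\lambda\equiv\lambda+(\lambda,\delta)\xi$ modulo $\delta$. For $w\in W$ put $\Inv(w)=\Delta_+\cap w(-\Delta_+)$. One has $\Inv(x)\subset\Inv(y)$ if and only if a reduced word for $x$ can be continued to one for $y$.

Let $U=U_q(\g)$ be the quantum affine algebra over $\mathbb Q(q)$, with generators $E_i$, $F_i$, $q^h$ and triangular decomposition $U=U^-U^0U^+$. Put $\A=\Z[q,q^{-1}]$. The bar involution fixes $E_i$ and $F_i$, and the anti-involution $\omega$ exchanges them. Both invert $q$ and $q^h$. We write $T_i$ for Lusztig's operator $T''_{i,1}$, on $U$ and on integrable modules \cite{L93}. On $U$ it commutes with $\omega$, and $T_i(E_i)=-F_iK_i$ with $K_i\in U^0$.

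Let $\B=\B^+$ be the global basis of $U^+$. Then $\B^-=\omega(\B)$ is the global basis of $U^-$. The letter $\Lambda$ always denotes a dominant integral weight. The global basis $\B(\Lambda)$ of the simple module $V(\Lambda)$ is an $\A$-basis of its integral form $V_\A(\Lambda)$. For $\nu\in W\Lambda$, let $u_\nu$ be the unique element of $\B(\Lambda)$ of weight $\nu$. If $\beta$ is a real root with $(\nu,\beta)\geq0$, then $\nu+\beta$ is not a weight of $V(\Lambda)$ \cite[Proposition 11.4]{Kac}.

\subsection{} We shall use the following three theorems.

\begin{thm}[{\cite[14.3, 38.1]{L93}, \cite[Theorem 1.2]{L96}}]\label{lusztig}
The subspaces $U^+E_i$ and $E_iU^+$ are spanned by subsets of $\B$, and $U^+=\bigoplus_{c\geq0}(U^+\cap T_iU^+)E_i^c$. Let $\pi^i$ be the projection onto the summand $c=0$. There is a bijection $\sigma_i:\B\setminus U^+E_i\to\B\setminus E_iU^+$ such that
\[
T_i^{-1}\pi^i(b)\in\sigma_i(b)+E_iU^+ .
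\]
\end{thm}

\begin{thm}[{\cite[Section 1]{Ki}, \cite{Ta}}]\label{kimura}
Let $w=s_{i_1}\cdots s_{i_m}$ be reduced, and put $w_k=s_{i_1}\cdots s_{i_k}$ and $E_{\beta_k}=T_{w_{k-1}}(E_{i_k})$. The monomials $E_{\beta_m}^{c_m}\cdots E_{\beta_1}^{c_1}$ form a basis of a subalgebra $U^+(w)$ of $U^+$. Moreover
\[
U^+\cap T_wU^+=\bigcap_{k=0}^mT_{w_k}U^+,\qquad U^+=(U^+\cap T_wU^+)\,U^+(w).
\]
\end{thm}

\begin{thm}[{\cite[Section 3]{K93}, \cite[8.2]{K94}}]\label{kashiwara}
Fix $\nu\in W\Lambda$ and a sign. The map $b\mapsto bu_\nu$ sends $\B^\pm$ to $\B(\Lambda)\cup\{0\}$ and is injective outside the preimage of $0$. The Demazure modules $U^+u_{x\Lambda}$ increase with $x\in W$ in the Bruhat order, and their union is $V(\Lambda)$.
\end{thm}

We also need an elementary fact.

\begin{lem}\label{rankone}
Let $y\in V(\Lambda)$ be a weight vector with $E_iy=0$. Then $y\in\B(\Lambda)$ if and only if $T_i^{-1}y\in\B(\Lambda)$.
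\end{lem}

\begin{proof}
Let $m$ be the value of the weight of $y$ on the $i$-th coroot. By \cite[5.2.2]{L93}, the vector $y'=T_i^{-1}y$ satisfies $y'=F_i^{(m)}y=\tilde f_i^{\,m}y$ and $y=E_i^{(m)}y'=\tilde e_i^{\,m}y'$, where $\tilde e_i,\tilde f_i$ are the Kashiwara operators. A vector lies in $\B(\Lambda)$ exactly when it is bar invariant, integral, and an element of the crystal lattice whose class lies in the crystal. Each of these properties passes from $y$ to $y'$ and back.
\end{proof}

\section{The algebras $U_S^\pm$ and the set $\cB_S$}

\subsection{}\label{words} Fix a closed partition $S$. Replacing $S$ by $-S$ if necessary, we assume that $\delta\in S$. Put $N=\Delta_+\setminus S$. If $N$ is finite, then $S=w\Delta_+$ for some $w\in W$, and one simply transports the standard theory by $T_w$. So we assume that $N$ is infinite.

By the classification \cite{JK,Fu}, there are a regular weight $\theta$ of positive level and a translation $t_\xi\neq1$ in $W$ such that
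\begin{equation}\label{ray}
S=\{\beta\in\Delta\mid(\beta,\theta+t\xi)>0\text{ for all }t\gg0\}.
\end{equation}
For $t\geq0$ outside a discrete set, $N_t=\{\beta\in\Delta_+\mid(\beta,\theta+t\xi)<0\}$ is the inversion set of an element of $W$. Only the finitely many roots in $N_0$ can leave $N_t$ as $t$ grows. Hence the sets $N_t$ eventually increase, with limit $N$. It follows that there is an infinite reduced word $(i_1,i_2,\dots)$ such that
\[
N=\{\beta_1,\beta_2,\dots\},\qquad\text{where } w_n=s_{i_1}\cdots s_{i_n},\quad\beta_n=w_{n-1}\alpha_{i_n}.
\]
We call such a word \emph{adapted} to $S$ and fix one. By Proposition \ref{indep} below, the choice does not matter. Put
\begin{gather*}
U_n=T_{w_n}(U^+),\qquad \B_n=T_{w_n}(\B)\qquad(n\geq0),\\
E_{\beta_n}=T_{w_{n-1}}(E_{i_n}),\qquad F_{\beta_n}=\omega(E_{\beta_n}),\qquad X_n=T_{w_n}(E_{i_n})\qquad(n\geq1).
\end{gather*}
Then $X_n\in F_{\beta_n}U^0$, and $E_{\beta_k}\in U_n$ for $k>n$. Define
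\[
U_{\geq n}=\bigcap_{m\geq n}U_m,\qquad U_S^+=\bigcup_{n\geq0}U_{\geq n},\qquad U_S^-=\omega(U_S^+).
\]
A root lies in $S$ exactly when it lies in $w_n\Delta_+$ for all large $n$. Thus $U_S^\pm$ is the quantum analog of the enveloping algebra of $\bigoplus_{\beta\in S}\g_{\pm\beta}$.

\subsection{} We transport Theorem \ref{lusztig} by $T_{w_{n-1}}$. This gives
\begin{equation}\label{decomp}
U_{n-1}=\bigoplus_{c\geq0}(U_{n-1}\cap U_n)E_{\beta_n}^c .
\end{equation}
Let $\pi_n$ be the projection onto $U_{n-1}\cap U_n$. Every $b\in\B_{n-1}$ either lies in $U_{n-1}E_{\beta_n}$ or has a \emph{successor} $b'=T_{w_n}\sigma_{i_n}T_{w_{n-1}}^{-1}(b)\in\B_n$. The successor has the same weight as $b$ and satisfies
\begin{equation}\label{succ}
b-\pi_n(b)\in U_{n-1}E_{\beta_n},\qquad \pi_n(b)-b'\in X_nU_n .
\end{equation}
Distinct elements have distinct successors. The elements of $\B_n$ which are not successors form a basis of $X_nU_n$. Consequently
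\begin{equation}\label{coef}
\text{coefficient of $b$ in $x$}=\text{coefficient of $b'$ in $\pi_n(x)$}\qquad(x\in U_{n-1}),
\end{equation}
where coefficients are taken in the bases $\B_{n-1}$ and $\B_n$ respectively.

A \emph{thread} is an infinite sequence $b=(b_n)_{n\geq n_0}$ with $b_n\in\B_n$, such that each $b_{n+1}$ is the successor of $b_n$, and either $n_0=0$ or $b_{n_0}$ is not a successor. We say that $b$ is \emph{defined at} $n$ if $n\geq n_0$. An element of $\B_n$ is the $n$-th term of at most one thread. Let $\cB_S$ be the set of all threads. It plays the role of the crystal $B(\infty)$ for the partition $S$.

If $x\in U_S^+$, then $\pi_n(x)=x$ for large $n$. By \eqref{coef}, the coefficient of $b_n$ in $x$ is the same for all $n$ such that $x\in U_{\geq n}$ and $b$ is defined at $n$. We denote it by $\phi_b(x)$.

The next statement is closely related to results of \cite{Ki} on dual canonical bases.

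\begin{prop}\label{ideal}
Let $J_n=\sum_{k>n}U_nE_{\beta_k}$.
\begin{enumerate}[(i)]
\item $J_n$ is spanned by the elements of $\B_n$ which are not the $n$-th term of a thread.
\item $U_n=U_{\geq n}\oplus J_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The proof uses only that the word is infinite and reduced. After applying $T_{w_n}^{-1}$ and deleting the first $n$ letters, it therefore suffices to treat $J_0$.

Put $J_{a,m}=\sum_{a<k\leq m}U_aE_{\beta_k}$. We claim that $\pi_a(J_{a-1,m})\subset J_{a,m}$ for $1\leq a\leq m$. By \eqref{decomp} and Theorem \ref{kimura}, $J_{a-1,m}$ is spanned by the products
\[
yE_{\beta_m}^{c_m}\cdots E_{\beta_a}^{c_a},\qquad y\in U_{a-1}\cap U_a,\quad(c_a,\dots,c_m)\neq0.
\]
If $c_a>0$, the product is killed by $\pi_a$. Otherwise it lies both in $U_{a-1}\cap U_a$ and in $J_{a,m}$. This proves the claim. Since $J_{m,m}=0$, we obtain
\begin{equation}\label{kill}
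\pi_m\cdots\pi_1(J_{0,m})=0 .
\end{equation}

(i) If a thread $b$ is defined at $0$, then \eqref{coef} and \eqref{kill} show that $b_0$ has coefficient zero in every element of $J_0$. Conversely, suppose that $b\in\B$ starts no thread. Then $b$ or one of its iterated successors lies in some $UE_{\beta_k}$. So \eqref{succ} gives $b\in\sum_k(UE_{\beta_k}+F_{\beta_k}U)$. Consider the map $U=U^-\otimes U^0\otimes U^+\to U^+$ given by the counit on the first two factors. It is right $U^+$-linear, fixes $b$, and kills $F_{\beta_k}U$. Hence $b\in J_0$.

(ii) The maps $\pi_k$ fix $U_{\geq0}$ pointwise, so \eqref{kill} gives $U_{\geq0}\cap J_0=0$. Theorem \ref{kimura} gives $U_0=(U_0\cap U_m)+J_{0,m}$ for every $m$. In a fixed weight the spaces $U_0\cap U_m$ are finite dimensional and decrease with $m$, so they equal $U_{\geq0}$ for large $m$.
\end{proof}

\section{The global basis of $U_S^\pm$}

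\subsection{} For $\gamma$ in the root lattice put
\[
\widehat U_\gamma=\prod_{\Lambda,\mu}\operatorname{Hom}\bigl(V(\Lambda)_\mu,V(\Lambda)_{\mu+\gamma}\bigr),\qquad \widehat U=\bigoplus_\gamma\widehat U_\gamma .
\]
We give $\widehat U_\gamma$ the product of the discrete topologies. Thus a sequence converges when it is eventually constant on every weight space. Limits and closures will be taken in each weight $\gamma$ separately. The space $\widehat U$ is an algebra with continuous multiplication, and $U$ maps to it. Let $\widehat U_S^\pm$ be the closure of the image of $U_S^\pm$.

Each $V(\Lambda)$ has a nondegenerate form, Hermitian with respect to $q\mapsto q^{-1}$, for which $x\in U$ is adjoint to $\omega(x)$. Taking adjoints extends $\omega$ to a continuous anti-involution of $\widehat U$.

Fix $V=V(\Lambda)$. We say that $n$ is \emph{large for} a weight $\mu$ if $V_{\mu+\beta_k}=0$ for all $k>n$. The $\beta_k$ are distinct positive roots, so this holds for all but finitely many $n$. Note that $n$ is large for $w_n\Lambda$, because $w_n^{-1}\beta_k\in\Delta_+$ for $k>n$.

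\begin{lem}\label{stable}
Let $n$ be large for $\mu$ and for $\mu+\gamma$. Regard elements of weight $\gamma$ as maps $V_\mu\to V_{\mu+\gamma}$.
\begin{enumerate}[(i)]
\item If a thread $b$ of weight $\gamma$ is defined at $n$, then all $b_m$ with $m\geq n$ give the same map. If it is not defined at $n$, then all its terms give the zero map.
\item An element of $\B_n$ of weight $\gamma$ which is not the $n$-th term of a thread gives the zero map.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k>n$. The space $UE_{\beta_k}$ kills $V_\mu$. An element of $X_kU$ of weight $\gamma$ also kills $V_\mu$, since it factors through $V_{\mu+\gamma+\beta_k}=0$. By \eqref{succ}, passing from $b_{k-1}$ to $b_k$ does not change the map. A thread which starts at $k$ has its first term in $X_kU$. This proves (i). Part (ii) follows from Proposition \ref{ideal}(i).
\end{proof}

We can therefore define, for $b\in\cB_S$,
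\[
G^+(b)=\lim_{n\to\infty}b_n\in\widehat U,\qquad G^-(b)=\omega\bigl(G^+(b)\bigr).
\]

\begin{thm}\label{basis}
The map $U_S^\pm\to\widehat U$ is injective, and $\{G^\pm(b)\mid b\in\cB_S\}$ is a topological basis of $\widehat U_S^\pm$. That is, every homogeneous series $\sum_bc_bG^\pm(b)$ with $c_b\in\mathbb Q(q)$ converges in $\widehat U_S^\pm$, and every homogeneous element of $\widehat U_S^\pm$ is the sum of exactly one such series. Moreover, each $G^-(b)$ is nonzero on some extremal vector of some $V(\Lambda)$.
\end{thm}

\begin{proof}
Since $\omega$ exchanges the two signs, we prove the basis property for $+$. Fix a weight $\gamma$. Only finitely many threads of weight $\gamma$ are defined at a given $n$. So every series converges in $\widehat U$, by Lemma \ref{stable}.

Let $g=\sum_bc_bG^+(b)$ be a series with a nonzero coefficient, and choose $n$ at which the corresponding thread is defined. Put $x=\sum c_bb_n$, the sum being over the threads defined at $n$. By Proposition \ref{ideal}(i), $x\notin J_n$. Put $v=T_{w_n}u_\Lambda$, where $\Lambda$ is so dominant that $y\mapsto yv$ is injective on the weight $-\gamma$ part of $\omega(U_n)$. By \eqref{succ}, $\omega(g)$ acts on $v$ as an element of
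\[
\omega(x)+\sum_{k>n}(F_{\beta_k}U+UE_{\beta_k}).
\]
Now $E_{\beta_k}v=0$ for $k>n$, and $V(\Lambda)=\omega(U_n)v$. Hence $\omega(g)v\in\omega(x+J_n)v$, and so $\omega(g)v\neq0$. This proves the uniqueness of the coefficients and also the last assertion.

For $x\in U_S^+$, Lemma \ref{stable} shows that $x$ acts as $\sum_b\phi_b(x)G^+(b)$. If this operator is zero, then $x\in U_{\geq n}\cap J_n=0$ for large $n$. This gives injectivity. Conversely, let $x_n$ be the component of $b_n$ in $U_{\geq n}$. A given weight space is killed by $J_n$ for large $n$, so $G^+(b)=\lim x_n\in\widehat U_S^+$. Finally, the set of sums of series of weight $\gamma$ is closed, being a continuous linear image of the linearly compact space $\prod_b\mathbb Q(q)$. It is therefore the weight $\gamma$ part of $\widehat U_S^+$.
\end{proof}

\section{Integrable highest weight modules}

\subsection{} The same limit can be taken in a module $V=V(\Lambda)$.

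\begin{lem}\label{transfer}
Let $y\in V$ be a weight vector such that $E_{\beta_k}y=0$ for all $k>n$, and let $m\geq n$. Then $y\in T_{w_n}\B(\Lambda)$ if and only if $y\in T_{w_m}\B(\Lambda)$.
\end{lem}

\begin{proof}
For $n<k\leq m$ apply Lemma \ref{rankone} to $T_{w_{k-1}}^{-1}y$, which is killed by $E_{i_k}$.
\end{proof}

Hence the set
\[
\B_S(\Lambda)_\mu=V_\mu\cap T_{w_n}\B(\Lambda)
\]
is the same for all $n$ which are large for $\mu$. Put $\B_S(\Lambda)=\bigsqcup_\mu\B_S(\Lambda)_\mu$. The braid operators preserve $V_\A(\Lambda)$, so $\B_S(\Lambda)$ is an $\A$-basis of $V_\A(\Lambda)$. For $\nu\in W\Lambda$ let $v_\nu$ be its element of weight $\nu$. For example, $v_{w_n\Lambda}=T_{w_n}u_\Lambda$.

\subsection{} We can now prove the main theorem.

\begin{thm}\label{main}
Let $\Lambda$ be any dominant integral weight, and fix a sign.
\begin{enumerate}[(i)]
\item Let $\nu\in W\Lambda$. Then $G^\pm(b)v_\nu\in\B_S(\Lambda)\cup\{0\}$ for all $b\in\cB_S$. The nonzero vectors $G^\pm(b)v_\nu$ are distinct and form a basis of $U_S^\pm v_\nu$. The annihilator of $v_\nu$ in $\widehat U_S^\pm$ is topologically spanned by the elements $G^\pm(b)$ which it contains.
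\item Every element of $\B_S(\Lambda)$ equals $G^\pm(b)v_\nu$ for some $b\in\cB_S$ and $\nu\in W\Lambda$.
\item The matrix entries of $G^\pm(b)$ in the basis $\B_S(\Lambda)$ are bar invariant elements of $\A$. If the Cartan matrix is symmetric, they lie in $\Z_{\geq0}[q,q^{-1}]$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Consider the threads of a fixed weight $\gamma$, and let $n$ be large for $\nu$ and $\nu\pm\gamma$. In these two weights $\B_S(\Lambda)$ agrees with $T_{w_n}\B(\Lambda)$. We apply Lemma \ref{stable}, or its adjoint for the sign $-$. If $b$ is not defined at $n$, then $G^\pm(b)v_\nu=0$. Otherwise
\[
G^\pm(b)v_\nu=T_{w_n}\bigl(a^\pm u_{w_n^{-1}\nu}\bigr),\qquad a^+=T_{w_n}^{-1}(b_n)\in\B^+,\quad a^-=\omega(a^+)\in\B^- .
\]
Distinct threads give distinct elements $a^\pm$. By Theorem \ref{kashiwara}, the nonzero vectors among these are distinct elements of $\B_S(\Lambda)$. The remaining assertions follow from Theorem \ref{basis}, since $U_S^\pm v_\nu=\widehat U_S^\pm v_\nu$.

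(ii) By (i), it suffices to show that each $V_\mu$ is contained in some $U_S^\pm v_\nu$.

For the sign $-$, let $n$ be large for $\mu$ and put $\nu=w_n\Lambda$. Proposition \ref{ideal}(ii) gives
\[
V=\omega(U_n)v_\nu=\omega(U_{\geq n})v_\nu+\sum_{k>n}F_{\beta_k}V .
\]
The last sum has no component of weight $\mu$. Hence $V_\mu\subset U_S^-v_\nu$.

For the sign $+$, take $\xi$ as in \eqref{ray} and put $\nu_j=t_{-j\xi}\Lambda$ for $j\geq0$. Since $(\beta_k,\xi)\leq0$, we have
\[
(\nu_j,\beta_k)=(\Lambda,\beta_k)-j(\Lambda,\delta)(\xi,\beta_k)\geq0\qquad(k\geq1).
\]
Thus $J_0v_{\nu_j}=0$, and $U^+v_{\nu_j}=U_{\geq0}v_{\nu_j}\subset U_S^+v_{\nu_j}$. Choose $x\in W$ with $V_\mu\subset U^+u_{x\Lambda}$. The proper standard parabolic subgroups of $W$ are finite, so every sufficiently long reduced word contains all letters of $I$. Cutting a longer reduced word into such pieces, we see that all but finitely many elements of $W$ are $\geq x$. Hence $V_\mu\subset U^+v_{\nu_j}$ for large $j$.

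(iii) As in (i), the matrix of $G^\pm(b)$ between two weight spaces is either zero or the matrix of an element $a\in\B^\pm$ between two weight spaces in the basis $\B(\Lambda)$. By Theorem \ref{kashiwara}, every element of $\B(\Lambda)$ has the form $a'u_\nu$ with $a'\in\B^\pm$, and the nonzero coefficients of $aa'u_\nu$ are structure constants of $\B^\pm$. These are bar invariant elements of $\A$. They are positive in the symmetric case by \cite[14.4.13]{L93}.
\end{proof}

\begin{cor}
The structure constants of the basis $\{G^\pm(b)\}$ are bar invariant elements of $\A$. They lie in $\Z_{\geq0}[q,q^{-1}]$ if the Cartan matrix is symmetric.
\end{cor}

\begin{proof}
By Theorem \ref{basis} we can choose $v_\nu$ with $G^-(b'')v_\nu\neq0$. The coefficient of $G^-(b'')$ in $G^-(b)G^-(b')$ is then the coefficient of $G^-(b'')v_\nu$ in $G^-(b)\bigl(G^-(b')v_\nu\bigr)$. Now use Theorem \ref{main}, and apply $\omega$ for the other sign.
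\end{proof}

\begin{prop}\label{indep}
The algebras $U_S^\pm$ and the bases $\{G^\pm(b)\}$ and $\B_S(\Lambda)$ do not depend on the adapted word. If $x\in W$ satisfies $xS=S$ and $\Inv(x)\subset N$, then $T_x$ permutes $\B_S(\Lambda)$.
\end{prop}

\begin{proof}
Call the elements $w_n$ the prefixes of the word. Given two adapted words, the inversion set of any prefix of one is contained in that of a prefix of the other. So there is a third adapted word which shares infinitely many prefixes with each of them. We may thus assume that the two words share infinitely many prefixes.

The assertion for $\B_S(\Lambda)$ is now clear. By Theorem \ref{kimura}, an element lies in $U_S^+$ as soon as it lies in infinitely many $U_n$. This gives the assertion for $U_S^\pm$.

Let $b$ be a thread of weight $\gamma$ for the first word, and choose $v_\nu$ with $y=G^-(b)v_\nu\neq0$. Consider the common prefixes $w$ whose length is large for $\nu$ and $\nu-\gamma$ with respect to both words. By Theorem \ref{kashiwara}, the term of $b$ at $w$ is the only $a\in T_w\B$ with $\omega(a)v_\nu=y$. By Lemma \ref{stable}, the term at the first such $w$ belongs to a thread $b'$ for the second word, and the later terms of $b'$ satisfy the same equation. Hence $b$ and $b'$ agree at infinitely many prefixes and have the same limit.

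Finally, if $\Inv(x)\subset N$, then some adapted word begins with a reduced word for $x$. The rest of this word is adapted to $x^{-1}S$. Therefore $\B_S(\Lambda)=T_x\B_{x^{-1}S}(\Lambda)$.
\end{proof}

\section{Imaginary Verma modules and imaginary global bases}

\subsection{} In this section $S$ is the natural partition. It consists of the positive multiples of $\delta$ and the real roots $\beta$ such that $\cl(\beta)$ lies in the cone $C=\sum_{i\in I_0}\mathbb R_{\geq0}\cl(\alpha_i)$. We call $\{G^\pm(b)\}$ and $\B_S(\Lambda)$ the \emph{imaginary global bases}. All translations fix $S$, and the dominant ones have their inversion sets in $N$. So by Proposition \ref{indep}, the lattice in the braid group generated by the dominant translations permutes $\B_S(\Lambda)$.

We recall the PBW bases of \cite[Section 3]{BN}. They are attached to a doubly infinite reduced word $(i_k)_{k\in\Z}$ whose positive half is adapted to $S$. Extend the definition of $X_k$ by
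\[
X_0=E_{i_0},\qquad X_k=T_{i_0}^{-1}T_{i_{-1}}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k})\quad(k<0).
\]
The weights of the $X_k$, $k\in\Z$, are the real roots in $S$. The imaginary root vectors generate a commutative subalgebra $\mathcal H\subset U^+$. It is a tensor product of rings of symmetric functions, one for each $i\in I_0$. Let $\mathcal P$ be the set of $I_0$-tuples of partitions. The products of Schur functions $H_\rho$, $\rho\in\mathcal P$, form a basis of $\mathcal H$ with integer structure constants. They are denoted $S_{\bc_0}$ in \cite{BN}.

Let $\bc=(c_k)_{k\in\Z}$ run over the finitely supported sequences of nonnegative integers. For $p\geq0$ put
\[
L_p(\bc,\rho)=\bigl(X_p^{(c_p)}X_{p-1}^{(c_{p-1})}\cdots\bigr)\,H_\rho\,\bigl(\cdots E_{\beta_{p+2}}^{(c_{p+2})}E_{\beta_{p+1}}^{(c_{p+1})}\bigr),
\]
where the exponents denote divided powers. The following is \cite[Theorem 3.13]{BN}, transported by $T_{w_p}$.

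\begin{thm}[\cite{BN}]\label{bn}
The $L_p(\bc,\rho)$ form a basis of $U_p$. The elements of $\B_p$ can be labelled $b_p(\bc,\rho)$ so that
\[
b_p(\bc,\rho)\in L_p(\bc,\rho)+\sum q^{-1}\Z[q^{-1}]\,L_p(\bc',\rho').
\]
The sum is over pairs with $\bc'\neq\bc$ such that, lexicographically, $(c'_p,c'_{p-1},\dots)\geq(c_p,c_{p-1},\dots)$ and $(c'_{p+1},c'_{p+2},\dots)\geq(c_{p+1},c_{p+2},\dots)$.
\end{thm}

\subsection{} Put
\[
L(\bc,\rho)=\bigl(\cdots X_1^{(c_1)}X_0^{(c_0)}X_{-1}^{(c_{-1})}\cdots\bigr)H_\rho .
\]
Write $\bc'>\bc$ if $c'_k>c_k$ at the largest $k$ where the two sequences differ. Say that $\bc$ is \emph{bounded by} $p$ if $c_k=0$ for $k>p$.

\begin{thm}\label{pbw}
The $L(\bc,\rho)$ form a basis of $U_S^+$. The set $\cB_S$ is identified with the set of pairs $(\bc,\rho)$ in such a way that
\begin{equation}\label{tri}
G^+(\bc,\rho)\in L(\bc,\rho)+\sum_{\bc'>\bc,\ \rho'}q^{-1}\Z[q^{-1}]\,L(\bc',\rho'),
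\end{equation}
where the sum may be infinite. Moreover
\begin{equation}\label{schur}
G^+(\bc,\rho)=G^+(\bc,\emptyset)\,H_\rho .
\end{equation}
\end{thm}

\begin{proof}
If $\bc$ is bounded by $p$, then $L_m(\bc,\rho)=L(\bc,\rho)$ for all $m\geq p$, so this element lies in $U_{\geq p}$. Otherwise $L_p(\bc,\rho)\in J_p$. By Proposition \ref{ideal}(ii), these two families are bases of $U_{\geq p}$ and $J_p$ respectively. This proves the first assertion.

By Theorem \ref{bn}, $b_p(\bc,\rho)\notin J_p$ exactly when $\bc$ is bounded by $p$. In that case $b_p(\bc,\rho)$ is the only element of $\B_p$ having coefficient $1$ in $L(\bc,\rho)$, all other coefficients being in $q^{-1}\Z[q^{-1}]$. By \eqref{coef}, its successor is $b_{p+1}(\bc,\rho)$. This identifies threads with pairs.

Now compute $\phi_{(\bc',\rho')}(L(\bc,\rho))$ in $U_p$, where $p$ bounds both $\bc$ and $\bc'$. Theorem \ref{bn} gives \eqref{tri} with the roles of $G^+$ and $L$ exchanged. In a fixed weight, the pairs bounded by $p$ form a finite lower set for our order. When $p$ is large, the elements $G^+$ and $L$ attached to all other pairs kill a given weight space, as in Lemma \ref{stable}. So the unitriangular relation can be inverted, and \eqref{tri} follows.

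To prove \eqref{schur}, fix $p$ bounding $\bc$. Every weight $\gamma$ of $U_p/J_p\cong U_{\geq p}$ satisfies $\cl(\gamma)\in C$. For $k>p$ the weight of $E_{\beta_k}H_\rho\in U_p$ does not have this property, so $E_{\beta_k}H_\rho\in J_p$. Hence $J_pH_\rho\subset J_p$. Also, if the weight of $L(\bc',\rho')$ is a multiple of $\delta$, then $\bc'=0$. So Theorem \ref{bn} gives $b_p(0,\rho)\equiv H_\rho$ modulo $J_p$. Consider
\[
z=b_p(\bc,\emptyset)H_\rho-b_p(\bc,\rho)
\]
and its coefficients in the basis $\B_p\setminus J_p$ of $U_p/J_p$. Since $J_p$ is a left ideal of $U_p$, we have $z\equiv b_p(\bc,\emptyset)b_p(0,\rho)-b_p(\bc,\rho)$. So the coefficients are bar invariant.

On the other hand, expand $b_p(\bc,\emptyset)$ and $b_p(\bc,\rho)$ by Theorem \ref{bn}. The leading terms of $z$ cancel. Since $J_pH_\rho\subset J_p$ and the $H_\rho$ have integer structure constants, $z$ is congruent to a $q^{-1}\Z[q^{-1}]$-combination of the $L_p(\bc',\rho')$. So the coefficients also lie in $q^{-1}\Z[q^{-1}]$, and they must vanish. Thus $z\in J_p$. Letting $p\to\infty$ gives \eqref{schur}.
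\end{proof}

\begin{rem}\label{compare}\rm
Up to factors from $U^0$, $U_S^-$ is the algebra over which a quantum imaginary Verma module is free of rank one \cite{CFKM,FGM,AFM26}. So the $G^-(\bc,\rho)$ form a global basis of a completion of that module. By \eqref{tri}, they reduce at $q=0$ to the monomials $\omega L(\bc,\rho)$. For $A_1^{(1)}$ and $\rho=\emptyset$, these are the divided power monomials in the Drinfeld generators $x^-_m$ with increasing indices. The lattice of \cite{CFM} is spanned by the monomials with decreasing indices. The relation $x^-_mx^-_{m+1}=q^2x^-_{m+1}x^-_m$ shows that the two lattices are different.
\end{rem}

\subsection{} Let $V=V(\Lambda)$ have positive level. If $\rho\neq\emptyset$, then $H_\rho$ kills every extremal vector. So $U_S^+v_\nu$ is spanned by monomials in the $X_k$ applied to $v_\nu$. For $\nu=\Lambda$ this space is the quantum \emph{principal subspace} \cite{FS}. By \eqref{tri} and Theorem \ref{main}, the $\A$-span of the vectors $L(\bc,\emptyset)v_\nu$ is a direct summand of $V_\A(\Lambda)$, spanned by a subset of $\B_S(\Lambda)$.

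Put $\mathcal H^-=\omega(\mathcal H)$ and $H^-_\rho=\omega(H_\rho)$. The algebras $\mathcal H$ and $\mathcal H^-$ are the two halves of a Heisenberg algebra \cite{Be,Da}. Since the level is nonzero, $V$ is a free $\mathcal H^-$-module \cite[Lemma 9.13]{Kac}. The vacuum space, consisting of the vectors killed by all $H_\rho$ with $\rho\neq\emptyset$, maps isomorphically onto $V/V'$, where $V'=\sum_{\rho\neq\emptyset}H^-_\rho V$. Put $\B^{\rm vac}(\Lambda)=\B_S(\Lambda)\setminus V'$.

\begin{thm}\label{vacuum}
The set $\B^{\rm vac}(\Lambda)$ maps to a basis of $V/V'$, and the map
\[
\mathcal P\times\B^{\rm vac}(\Lambda)\longrightarrow\B_S(\Lambda),\qquad(\rho,y)\longmapsto H^-_\rho y,
\]
is well defined and bijective.
\end{thm}

\begin{proof}
Fix $\mu$. It suffices to prove the assertions in the weights $\mu+j\delta$, $j\geq0$. Choose $n$ large for all these weights, and put $v=v_{w_n\Lambda}$. By the proof of Theorem \ref{main}(ii), the corresponding weight spaces lie in $U_S^-v$. Let $Y$ be the set of nonzero vectors $G^-(\bc,\emptyset)v$. Applying $\omega$ to \eqref{schur} gives
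\[
G^-(\bc,\rho)v=H^-_\rho\,G^-(\bc,\emptyset)v,
\]
and $H^-_\rho$ acts injectively. So Theorem \ref{main}(i) shows that, in our range of weights, the vectors $H^-_\rho y$ with $(\rho,y)\in\mathcal P\times Y$ are distinct and are exactly the elements of $\B_S(\Lambda)$. It follows that in this range $V'$ is spanned by those with $\rho\neq\emptyset$. Hence $Y$ and $\B^{\rm vac}(\Lambda)$ coincide there.
\end{proof}

\begin{cor}\label{levelone}
Let $\g$ be simply laced or twisted, and let $\Lambda$ have level one. Then
\[
\B_S(\Lambda)=\{H^-_\rho v_\nu\mid\rho\in\mathcal P,\ \nu\in W\Lambda\}.
\]
\end{cor}

\begin{proof}
Each $v_\nu$ lies in $\B^{\rm vac}(\Lambda)$, because $\nu+j\delta$ is not a weight for $j>0$. By \cite[12.6, 12.13]{Kac}, the spaces $V$ and $\bigoplus_\nu\mathcal H^-v_\nu$ have the same character.
\end{proof}

Here simply laced includes $A_1^{(1)}$. In type $A$ the corollary is a counterpart of the formulas of \cite{CT,LM} for Rouquier blocks.

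\section{Imaginary global bases for $A_1^{(1)}$}

\subsection{} Let $\g=A_1^{(1)}$ and $\alpha=\alpha_1$, and let $S$ be the natural partition. Then $i_k=0$ for odd $k$ and $i_k=1$ for even $k$. We have $\beta_k=k\delta-\alpha$, and $X_k$ has weight $\alpha-k\delta$. The elements $x_k=X_{-k}$ are the Drinfeld generators $x_k^+$, up to normalization \cite{Be}.

\begin{thm}\label{gordon}
Let $\Lambda=\ell_0\Lambda_0+\ell_1\Lambda_1$ and $\ell=\ell_0+\ell_1>0$. Then $G^+(\bc,\rho)u_\Lambda\neq0$ if and only if $\rho=\emptyset$ and
\begin{equation}\label{diff}
c_k=0\ \ (k\leq0),\qquad c_1\leq\ell_0,\qquad c_k+c_{k+1}\leq\ell\ \ (k\geq1).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{schur} we may assume $\rho=\emptyset$. The nonzero vectors $G^+(\bc,\emptyset)u_\Lambda$ are part of an $\A$-basis of $V_\A(\Lambda)$, so they remain independent at $q=1$. There $X_k$ becomes a nonzero multiple of $e(-k)=e\otimes t^{-k}$, and these operators commute. Put $m_\bc=\prod_ke(-k)^{c_k}u_\Lambda$ in the classical module. By \eqref{tri}, $G^+(\bc,\emptyset)u_\Lambda\neq0$ if and only if $m_\bc$ is not in the span of the $m_{\bc'}$ with $\bc'>\bc$. The set $D$ of such $\bc$ indexes a basis of the classical principal subspace.

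If $\bc$ violates one of the first two conditions in \eqref{diff}, then $m_\bc=0$. Suppose it violates the third. Then $m_\bc$ contains a factor $e(-k)^ae(-k-1)^{\ell+1-a}$. This factor is the smallest monomial of its weight in our order. The relation $e(z)^{\ell+1}=0$, valid at level $\ell$, expresses it through larger monomials. The order is compatible with multiplication, so $\bc\notin D$. Hence every element of $D$ satisfies \eqref{diff}.

The solutions of \eqref{diff} also index a basis of the classical principal subspace \cite{LP,FS}. Counting in each weight shows that the two sets are equal.
\end{proof}

\subsection{} We now compare $\B_S(\Lambda_0)$ with $\B(\Lambda_0)$. The latter basis was studied in terms of symmetric functions in \cite{BFJ}. Put $x'_k=E_{\beta_{k+1}}$ for $k\geq0$, so that $x_0=E_1$ and $x'_0=E_0$. We recall some formulas from \cite{Be,BCP}. For $a,b\geq0$ the element
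\[
\psi_{a+b+1}=x'_ax_b-q^{-2}x_bx'_a
\]
depends only on $a+b$, and
\begin{equation}\label{shift}
[\psi_1,x_k]=[2]\,x_{k+1},\qquad[x'_k,\psi_1]=[2]\,x'_{k+1},
\end{equation}
where $[2]=q+q^{-1}$. The series $P(z)=1+\sum_{k\geq1}P_kz^k$ is defined by
\begin{equation}\label{P}
P(qz)=\Psi(z)P(q^{-1}z),\qquad\Psi(z)=1+(q-q^{-1})\sum_{k\geq1}\psi_kz^k .
\end{equation}
The $P_k$ are the elementary symmetric functions in $\mathcal H$. Let $\tau$ be the diagram automorphism which exchanges $0$ and $1$, and put $\varphi(x)=\overline{\tau(x)}$.

\begin{lem}\label{phi}
We have $\varphi(x'_k)=q^{2k}x_k$ and $\varphi(H^-_\rho)=(-q^{-2})^{|\rho|}H^-_{\rho^t}$, where $\rho^t$ is the transposed partition.
\end{lem}

\begin{proof}
A direct check gives $\varphi(\psi_1)=-q^2\psi_1$. By \eqref{shift} and induction, $\varphi(x'_k)=q^{2k}x_k$ and $\varphi(x_k)=q^{2k}x'_k$. Hence $\varphi(\psi_k)=-q^{2k}\psi_k$, which means that $\varphi(\Psi(z))=\Psi(q^2z)$. By \eqref{P}, the series $R(z)=\sum_k\varphi(P_k)z^k$ satisfies $R(q^{-1}z)=\Psi(q^2z)R(qz)$. The only solution with constant term $1$ is $R(z)=P(q^2z)^{-1}$. So $\varphi$ sends the $k$-th elementary symmetric function to $(-q^2)^k$ times the $k$-th complete one. Therefore $\varphi(H_\rho)=(-q^2)^{|\rho|}H_{\rho^t}$. Now apply $\omega$, which commutes with $\varphi$.
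\end{proof}

\begin{thm}\label{basic}
Let $u=u_{\Lambda_0}$.
\begin{enumerate}[(i)]
\item If $y\in\B_S(\Lambda_0)\cap U_S^+u$ has weight $\Lambda_0+r\alpha-d\delta$, then $(-1)^dq^{r-2d}y\in\B(\Lambda_0)$. In particular the principal subspace is spanned by a subset of $\B(\Lambda_0)$.
\item The elements of $\B_S(\Lambda_0)$ of weight $\Lambda_0-2\delta$ are
\[
-q^3F_0F_1^{(2)}F_0u\qquad\text{and}\qquad F_1F_0F_1F_0u-qF_0F_1^{(2)}F_0u .
\]
The second is not proportional to any element of $\B(\Lambda_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Here $r\geq0$. Put $\nu=\Lambda_0+r\alpha-r^2\delta$. By Corollary \ref{levelone}, $y=H^-_\rho v_\nu$ with $|\rho|=d-r^2$. For $r>0$ we have $\nu=w_{2r-1}\Lambda_0$. On a vector of $i$-weight $m$ killed by $E_i$, the operator $T_i$ acts as $(-q)^mF_i^{(m)}$ \cite[5.2.2]{L93}. Using this for $m=1,\dots,2r-1$ gives $v_\nu=(-q)^{r(2r-1)}u_\nu$, which also holds for $r=0$. Hence
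\[
y_0:=(-1)^dq^{r-2d}y=(-q^{-2})^{|\rho|}H^-_\rho u_\nu=\varphi(H^-_{\rho^t})u_\nu,
\qquad \overline{y_0}=\tau(H^-_{\rho^t})u_\nu .
\]

Let $S'=\tau(S)$ be the natural partition for the other numbering of the vertices. Its root vectors are the $\tau(x'_k)$, of weights $\alpha+k\delta$ with $k\geq0$. Since $(\nu,\alpha+k\delta)=2r+k\geq0$, the integer $0$ is large for $\nu$ with respect to $S'$. So $u_\nu\in\B_{S'}(\Lambda_0)$, and Corollary \ref{levelone} for $S'$ gives $\overline{y_0}\in\B_{S'}(\Lambda_0)$.

Put $x(z)=\sum_kx_kz^{-k}$. In the vertex representation of Frenkel and Jing \cite{FJ}, $x(z_1)\cdots x(z_s)u$ is the product of
\[
z_1\cdots z_s\prod_{a<b}(z_a-z_b)(z_a-q^{-2}z_b)
\]
with a power series in $z_1,\dots,z_s$. Only positive powers of $z_1$ occur, so $x_k$ kills $U_S^+u$ for $k\geq0$. In particular $x_ky_0=0$. Applying the bar involution and Lemma \ref{phi}, we get $\tau(x'_k)\overline{y_0}=0$ for all $k\geq0$. Lemma \ref{transfer} for $S'$, with $n=0$, now shows that $\overline{y_0}\in\B(\Lambda_0)$. Hence $y_0=\overline{y_0}\in\B(\Lambda_0)$.

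(ii) Put $A=F_1F_0F_1F_0u$ and $B=F_0F_1^{(2)}F_0u$. We have
\[
\omega(\psi_1)=F_1F_0-q^2F_0F_1,\qquad \omega(x'_1)=F_1F_0^{(2)}-qF_0F_1F_0+q^2F_0^{(2)}F_1 .
\]
Since $F_1u=F_0^2u=0$, it follows that
\[
\omega(\psi_1)^2u=A-q^2[2]B,\qquad\omega(\psi_2)u=F_1\,\omega(x'_1)u=-qA .
\]
By \eqref{P}, the two Schur functions of degree two are $P_2=(q^{-1}\psi_1^2+\psi_2)/[2]$ and $\psi_1^2-P_2$. Their images under $\omega$ send $u$ to $-q^3B$ and $A-qB$. By Corollary \ref{levelone}, these are the basis vectors of weight $\Lambda_0-2\delta$. In particular $A$ and $B$ are independent. Both are bar invariant, so no nonzero multiple of $A-qB$ is bar invariant.
\end{proof}

\section{Schiffmann's conjectures}

\subsection{} Let $\mathbb X$ be a weighted projective line of finite type. This means that its star-shaped diagram is the Dynkin diagram of a simple Lie algebra $\mathfrak g$. Let $\g$ be the untwisted affinization of $\mathfrak g$. We regard elements of generic Hall algebras as functions on isomorphism classes of objects over large finite fields, with $q^2$ the order of the field. In a product, the right factor is evaluated on the subobject. Trace functions of perverse sheaves are normalized in the same way on all stacks.

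Schiffmann's algebra $U_v(\mathcal L\mathfrak n)$, where $v=q^{-1}$, is the composition algebra of $\Coh\mathbb X$ \cite{S04,S06}. Its completion is the inverse limit of its restrictions to the open substacks of finite type. By \cite{S06}, the completion has a topological basis $\widehat\B_{\mathbb X}$ consisting of trace functions of simple perverse sheaves. We recall how this algebra is embedded in $U$.

\begin{enumerate}[(a)]
\item By \cite{GL}, there is a derived equivalence between $\Coh\mathbb X$ and the category $\mathcal C_0$ of representations of an acyclic quiver of type $\g$. The regular representations are the torsion sheaves, and the preprojective ones are vector bundles. The indecomposable preinjective ones are the shifts $\mathcal V_k[1]$, $k\geq1$, of the remaining indecomposable vector bundles. We number them by a periodic admissible sequence of sources $(i_1,i_2,\dots)$, so that $\mathcal V_k[1]$ has class $\beta_k$. This word is adapted to the closed partition $S$ formed by the classes of indecomposable sheaves. Replacing $\mathcal V_k[1]$ by $\mathcal V_k$ for $k\leq n$ gives the category $\mathcal C_n$ of representations of the quiver reflected at $i_1,\dots,i_n$.

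\item The algebra $U_n\cong U^+$ is the composition algebra of $\mathcal C_n$, and $\B_n$ consists of trace functions of simple perverse sheaves. The operators $T_i$ are induced by reflection functors; see \cite{L98}. Thus an element of $U_{n-1}\cap U_n$ defines the same function in both categories, supported on $\mathcal C_{n-1}\cap\mathcal C_n$. The function $E_{\beta_k}$ is supported on $\mathcal V_k[1]$. The function $X_k$ is supported on $\mathcal V_k$, which is simple projective in $\mathcal C_k$.

\item By \cite{BS13}, the derived equivalences identify the reduced Drinfeld doubles of the Hall algebras of $\Coh\mathbb X$ and $\mathcal C_n$, and also those of their composition algebras. This embeds $U_v(\mathcal L\mathfrak n)$ in $U$. For $\mathbb X=\mathbb P^1$ one obtains the Drinfeld--Beck embedding \cite{BS12}. In that case $S$ is the natural partition and $X_k$ corresponds to $\mathcal O(-k)$.
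\end{enumerate}

\begin{prop}\label{identify}
Under this embedding $U_v(\mathcal L\mathfrak n)=U_S^+$, the two completions agree, and $\widehat\B_{\mathbb X}=\{G^+(b)\mid b\in\cB_S\}$.
\end{prop}

\begin{proof}
Fix a class $\gamma$. Let $\mathfrak O_n$ be the stack of sheaves of class $\gamma$ which lie in $\mathcal C_n$. It is an open substack of finite type, both in the stack of sheaves and in the stack of objects of $\mathcal C_n$. The $\mathfrak O_n$ increase and exhaust the stack of sheaves of class $\gamma$. By (c) and the triangular decompositions of the doubles, a function supported on $\mathfrak O_n$ lies in the composition algebra of $\Coh\mathbb X$ if and only if it lies in that of $\mathcal C_n$. Together with (b), this gives $U_v(\mathcal L\mathfrak n)=U_S^+$.

A sheaf receives no nonzero map from $\mathcal V_k[1]$, so the functions in $J_m$ vanish on $\mathfrak O_m$. A function in $X_kU_k$ is supported on objects having $\mathcal V_k$ as a summand, so it vanishes on $\mathfrak O_n$ for $n<k$. Let $b$ be a thread. By \eqref{succ}, for $m\geq n$ the restriction of $b_m$ to $\mathfrak O_n$ equals that of $b_n$ if $b$ is defined at $n$, and is zero otherwise. Hence
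\[
x|_{\mathfrak O_n}=\sum_{b\text{ defined at }n}\phi_b(x)\,b_n|_{\mathfrak O_n}\qquad(x\in U_S^+).
\]
The functions $b_n|_{\mathfrak O_n}$ in this sum are the components of the $b_n$ in $U_{\geq n}$, so they are independent by Proposition \ref{ideal}. By Theorem \ref{basis}, the two completions therefore agree, and $G^+(b)$ restricts on $\mathfrak O_n$ to $b_n|_{\mathfrak O_n}$ or to zero.

The restriction of a simple perverse sheaf to an open substack is simple or zero, and if it is nonzero it determines the sheaf. So the nonzero restrictions to $\mathfrak O_n$ of $\{G^+(b)\}$ and of $\widehat\B_{\mathbb X}$ are two bases of the same space, both consisting of trace functions of simple perverse sheaves. Trace functions of nonisomorphic simple perverse sheaves, taken over all finite extensions of the field, are independent. Hence the two bases coincide on every $\mathfrak O_n$.
\end{proof}

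\subsection{} For a vector bundle $\mathcal F=\bigoplus_k\mathcal O(-k)^{c_k}$ on $\mathbb P^1$, write $\mathbf b_{\mathcal F}=G^+(\bc,\emptyset)$ for the corresponding element of Schiffmann's basis. The embedding into $U$ can be rescaled by any character of the root lattice. In part (ii) below we multiply it by $(-1)^dq^{r-2d}$ in weight $r\alpha-d\delta$. This is the normalization for which $\mathbf b_{\mathcal O(-1)}u_{\Lambda_0}$ and $\mathbf b_{\mathcal O(-2)}u_{\Lambda_0}$ lie in $\B(\Lambda_0)$.

\begin{thm}\label{conj}
\begin{enumerate}[(i)]
\item Let $\mathbb X$ be any weighted projective line of finite type, and let $\Lambda$ be any dominant integral weight. For every $\nu\in W\Lambda$, the nonzero vectors $\mathbf bv_\nu$ with $\mathbf b\in\widehat\B_{\mathbb X}$ are distinct and form a basis of $U_v(\mathcal L\mathfrak n)v_\nu$. The union of these bases over all $\nu$ is a basis of $V(\Lambda)$, on which $\widehat\B_{\mathbb X}$ acts with coefficients in $\Z_{\geq0}[q,q^{-1}]$.
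\item Let $\mathbb X=\mathbb P^1$. The basis of the principal subspace of $V(\Lambda_0)$ consists of the vectors $\mathbf b_{\mathcal F}u_{\Lambda_0}$, where
\[
\mathcal F=\mathcal O(-n_1)\oplus\dots\oplus\mathcal O(-n_r),\qquad n_1\geq1,\quad n_{j+1}\geq n_j+2 .
\]
It is contained in Kashiwara's basis $\B(\Lambda_0)$.
\item For $\mathbb X=\mathbb P^1$, the basis of $V(\Lambda_0)$ obtained in (i) differs from $\B(\Lambda_0)$, even if its vectors are rescaled individually.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{identify}, part (i) is Theorem \ref{main} for the sign $+$, and the resulting basis of $V(\Lambda)$ is $\B_S(\Lambda)$. Part (ii) follows from Theorems \ref{gordon} and \ref{basic}(i). Part (iii) is Theorem \ref{basic}(ii).
\end{proof}

\end{document}
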